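\documentclass[a4paper,12pt,leqno]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CL}{\mathcal{C}}
\newcommand{\LEBT}{\mathcal{L}^{\TT}}
\newcommand{\DLEBT}{d\mathcal{L}^{\TT}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{THE}{Theorem}[section]
\newtheorem{PROP}[THE]{Proposition}
\newtheorem{LEM}[THE]{Lemma}
\theoremstyle{definition}
\newtheorem{EX}[THE]{Example}
\newtheorem{DEF}[THE]{Definition}

\title{A short proof of the characterisation of complex geodesics in convex tube domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Zaj\k{a}c's theorem, which characterises the complex geodesics of a taut convex tube domain by a sign condition on their boundary measures.
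The condition is necessary because a convex set in $\RR^n\times\CC^n$ has supporting hyperplanes.
It is sufficient because it keeps the solutions of a scalar differential equation inside the unit disc, and these solutions produce a left inverse.
\end{abstract}

\section{Introduction}\label{sect_introduction}

By a convex tube we mean a set $D=\Omega+i\RR^n$, where $\Omega\subset\RR^n$, the base of $D$, is a convex domain.
Through the exponential map, convex tubes cover the pseudoconvex Reinhardt domains that miss the coordinate hyperplanes, so their complex geodesics carry information on extremal discs in such domains.

For bounded convex domains, the work of Lempert \cite{lempert} and of Royden and Wong \cite{roydenwong} describes complex geodesics by a condition on radial limits (see \cite[Chapter 11]{jarnickipflug}).
In a tube with unbounded base, radial limits do not detect the singular part of the boundary data.
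Zaj\k{a}c \cite{zajac} overcame this by using boundary measures, and his result is the basis of the later studies \cite{zajac2,pflugzwonek}.
We prove it in the following form (the notation is explained in Section \ref{sect_preliminaries}).

\begin{THE}\label{th_main}
Suppose that $D\subset\CC^n$ is a convex tube and that a holomorphic map $\varphi:\DD\to D$ has a boundary measure $\mu$.
The following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi$ is a complex geodesic for $D$;
\item[(ii)] there are $a\in\CC^n$ and $b\in\RR^n$, not both zero, such that, with $h(\lambda)=\bar a\lambda^2+b\lambda+a$,
\begin{equation}\label{eq_measure}
\nu_z:=\bar\zeta h(\zeta)\bullet\bigl(\RE z\,\DLEBT(\zeta)-d\mu(\zeta)\bigr)\leq 0\quad\text{for all }z\in D.
\end{equation}
\end{enumerate}
\end{THE}

\noindent
In \cite{zajac} the tube is assumed to be taut. This guarantees that $\mu$ exists, and we have no other use for it.

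The original proof passes through a second characterisation, stated with radial limits.
For necessity, it takes $h$ to be the gradient of a left inverse along $\varphi$, derives a growth estimate, deduces that $h$ is of class $H^1$, and identifies $h$ as a quadratic polynomial from its boundary values.
For sufficiency, it follows Lempert in solving the equation $h(\lambda)\bullet(z-\varphi(\lambda))=0$ for $\lambda$.
This takes a perturbation of the equation, the argument principle, an integral formula for the root, a passage to the limit and the implicit function theorem.
Zaj\k{a}c and Zapa\l owski \cite[Section 3]{zajaczapalowski} extended and streamlined the necessity argument, keeping the same method and quoting the construction of the left inverse from \cite{zajac}.
Zwonek's recent treatment of left inverses in bounded convex domains \cite{zwonek} also rests on solving Lempert's equation.

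We replace both halves.
For necessity, $(b,a)$ is the normal to a supporting hyperplane of a convex set of $1$-jets of discs in $D$.
Thus $h$ is a polynomial from the outset, and no regularity has to be proved.
For sufficiency, we do not look for zeros of $h(\lambda)\bullet(z-\varphi(\lambda))$.
We regard this expression as a vector field on $\DD$ depending on $z$, and follow the trajectory of the origin.
The proof uses no radial limits, no Hardy spaces, no counting of zeros and no form of the Lempert theorem.

Several ideas are borrowed.
Convex duality was brought to the subject by Royden and Wong, who applied the Hahn--Banach theorem in a function space; for a tube, $3n$ real dimensions turn out to be enough.
A similar finite-dimensional separation was used by Forstneri\v{c} and Kalaj \cite{forstnerickalaj} in an extremal problem for harmonic maps into planar convex domains.
The auxiliary function $\psi_1$ in the proof of Proposition \ref{prop_sufficient} and its Poisson representation come from \cite{zajac}; we reprove what we need.
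Inequality \eqref{eq_inward} is the familiar condition for a holomorphic vector field on $\DD$ to generate a semigroup \cite{berksonporta,aers}, and limits of flows are a known source of holomorphic retractions \cite{reichshoikhet}.
We are not aware of an earlier use of this flow to construct a left inverse.

The proof consists of Propositions \ref{prop_sufficient} and \ref{prop_necessary} together with Lemma \ref{lem_flow}.
The lemma has nothing to do with tubes and is placed in Section \ref{sect_appendix}.
Section \ref{sect_example} illustrates the construction.

\section{Preliminaries}\label{sect_preliminaries}

We write $\DD$ for the unit disc, $\TT$ for the unit circle and $\LEBT$ for arc length on $\TT$.
For $z,w\in\CC^n$ we put $z\bullet w=\sum_j z_jw_j$, and we use the same symbol when one factor is an $n$-tuple of measures.
All measures are finite real Borel measures on $\TT$.
Such a measure $\nu$ satisfies $\nu\leq0$ exactly when $\int u\,d\nu\leq 0$ for every continuous $u:\TT\to[0,1]$.

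A holomorphic map $\varphi:\DD\to D$ is a \emph{complex geodesic} if it carries the Poincar\'e distance isometrically to the Carath\'eodory pseudodistance of $D$.
Equivalently, it has a \emph{left inverse}: a holomorphic $f:D\to\DD$ with $f\circ\varphi=\mathrm{id}_{\DD}$.
Indeed, a left inverse makes $\varphi$ an isometry, since holomorphic maps do not increase these distances.
For an isometry, Montel's theorem provides $f:D\to\DD$ with $f(\varphi(0))=0$ and $f(\varphi(\frac12))=\frac12$, and the Schwarz lemma applies.

The Schwarz integral of an $n$-tuple $\sigma$ of measures is
$$S\sigma(\lambda):=\frac1{2\pi}\int_\TT\frac{\zeta+\lambda}{\zeta-\lambda}\,d\sigma(\zeta),\quad\lambda\in\DD.$$
Its real part is the Poisson integral of $\sigma$.
For a continuous $g:\TT\to\RR^n$ we abbreviate $S(g\,\DLEBT)$ to $Sg$.

\begin{DEF}
A holomorphic map $\varphi:\DD\to\CC^n$ has the \emph{boundary measure} $\mu$ if $\varphi=S\mu+i\IM\varphi(0)$.
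\end{DEF}

The only property of Poisson integrals of measures needed below is their weak-$*$ convergence \cite[Chapter I]{koosis}: if $\varphi$ has the boundary measure $\mu$, then
\begin{equation}\label{eq_weak}
\lim_{r\to1^-}\int_\TT v(\zeta)\bullet\RE\varphi(r\zeta)\,\DLEBT(\zeta)=\int_\TT v\bullet d\mu,\quad v\in\CL(\TT,\RR^n).
\end{equation}

For completeness, we recall why every holomorphic disc $\varphi$ in a taut convex tube has a boundary measure.
The tube contains no complex line, so its base $\Omega$ contains no real line.
As $\Omega$ is an intersection of half-spaces, there is a basis $v_1,\ldots,v_n$ of $\RR^n$ with each $x\mapsto v_j\bullet x$ bounded above on $\Omega$.
By the Herglotz theorem each function $v_j\bullet\varphi$ has a boundary measure, and hence so does $\varphi$.

Finally, given $a\in\CC^n$, $b\in\RR^n$ and $h(\lambda)=\bar a\lambda^2+b\lambda+a$, we always write
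$$p(\zeta):=\bar\zeta h(\zeta)=b+2\RE(a\bar\zeta)\in\RR^n,\quad\zeta\in\TT.$$
Since $\frac{\zeta+\lambda}{\zeta-\lambda}=1+2\bar\zeta\lambda+O(\lambda^2)$, every $n$-tuple $\sigma$ of measures satisfies
\begin{equation}\label{eq_moments}
\frac1{2\pi}\int_\TT p\bullet d\sigma=b\bullet S\sigma(0)+\RE\bigl[a\bullet(S\sigma)'(0)\bigr].
\end{equation}

\section{Characterisation of complex geodesics}\label{sect_characterisation}

Let $D=\Omega+i\RR^n$, $\varphi$ and $\mu$ be as in Theorem \ref{th_main}.
Translating $D$, $\varphi$ and $z$ by $-\varphi(0)$ subtracts $\RE\varphi(0)\,\DLEBT$ from $\mu$ and leaves the measures $\nu_z$ unchanged.
So throughout this section we assume that
$$\varphi(0)=0,\quad\text{and hence}\quad 0\in D,\quad\varphi=S\mu.$$
We treat sufficiency first.

\begin{PROP}\label{prop_sufficient}
If \eqref{eq_measure} holds for some $(a,b)\neq(0,0)$, then $\varphi$ has a left inverse.
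\end{PROP}

\begin{proof}
By Lemma \ref{lem_flow}, it is enough to show that $\RE[a\bullet\varphi'(0)]>0$ and that
\begin{equation}\label{eq_estimate}
\RE\bigl[\bar\lambda h(\lambda)\bullet(z-\varphi(\lambda))\bigr]\leq|a\bullet z|\,(1-|\lambda|^2),\quad z\in D,\ \lambda\in\DD.
\end{equation}

The measure $\nu_0=-p\bullet d\mu\leq0$ has total mass $-2\pi\RE[a\bullet\varphi'(0)]$, by \eqref{eq_moments}.
If $\RE[a\bullet\varphi'(0)]\leq0$, then $\nu_0=0$, and \eqref{eq_measure} says that $p\bullet\RE z\leq0$ on $\TT$ for all $z$ near $0$.
This forces $p\equiv0$, that is, $(a,b)=(0,0)$, a contradiction.

To prove \eqref{eq_estimate}, fix $z\in D$, put $c:=a\bullet z$ and consider
$$\psi_r(\lambda):=\frac{h(\lambda)\bullet(z-\varphi(r\lambda))-c}{\lambda}+\bar c\lambda,\quad 0<r\leq1.$$
The numerator vanishes at $\lambda=0$, so for $r<1$ the function $\psi_r$ is holomorphic near $\overline\DD$.
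On $\TT$ its real part is $p(\zeta)\bullet\RE(z-\varphi(r\zeta))$, because $\bar c\zeta-c\bar\zeta$ is imaginary.
Writing the Poisson formula for $\RE\psi_r$ and letting $r\to1^-$, we obtain from \eqref{eq_weak}
$$\RE\psi_1(\lambda)=\frac1{2\pi}\int_\TT\frac{1-|\lambda|^2}{|\zeta-\lambda|^2}\,d\nu_z(\zeta)\leq0,\quad\lambda\in\DD.$$
This gives \eqref{eq_estimate}, since
\[
|\lambda|^2\RE\psi_1(\lambda)=\RE\bigl[\bar\lambda h(\lambda)\bullet(z-\varphi(\lambda))\bigr]-(1-|\lambda|^2)\RE(c\bar\lambda).\qedhere
\]
\end{proof}

For necessity we use the supporting hyperplane theorem \cite[Section 11]{rockafellar}: if $K\subset\RR^N$ is convex and $x\in\RR^N$ is not an interior point of $K$, then some non-zero linear functional $\ell$ satisfies $\ell\leq\ell(x)$ on $K$.

\begin{PROP}\label{prop_necessary}
If $\varphi$ has a left inverse $f$, then \eqref{eq_measure} holds for some $(a,b)\neq(0,0)$.
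\end{PROP}

\begin{proof}
For continuous $g:\TT\to\Omega$, each value of $\RE Sg$ is an average of values of $g$, so $Sg$ maps $\DD$ into $D$.
The set
$$K:=\bigl\{\bigl(Sg(0),(Sg)'(0)\bigr):g\in\CL(\TT,\Omega)\bigr\}\subset\RR^n\times\CC^n$$
is convex.
It contains no point $(0,s\varphi'(0))$ with $s>1$, since otherwise some $f\circ Sg:\DD\to\DD$ would fix $0$ and have derivative $s$ there.
Hence $(0,\varphi'(0))$ is not an interior point of $K$, and there is $(a,b)\neq(0,0)$ such that
$$b\bullet x+\RE[a\bullet v]\leq\RE[a\bullet\varphi'(0)],\quad(x,v)\in K.$$
By \eqref{eq_moments}, applied to both sides, this means that
$$\int_\TT p\bullet g\,\DLEBT\leq\int_\TT p\bullet d\mu,\quad g\in\CL(\TT,\Omega).$$
Given $z\in D$ and a continuous $u:\TT\to[0,1]$, take $g(\zeta)=u(\zeta)\RE z+(1-u(\zeta))\RE\varphi(r\zeta)$ and let $r\to1^-$.
By \eqref{eq_weak},
$$\int_\TT u\,p\bullet\RE z\,\DLEBT+\int_\TT(1-u)\,p\bullet d\mu\leq\int_\TT p\bullet d\mu.$$
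That is, $\int_\TT u\,d\nu_z\leq0$. As $u$ was arbitrary, $\nu_z\leq0$.
\end{proof}

The two propositions together give Theorem \ref{th_main}.

In the last proof, $f$ served only to exclude holomorphic discs in $D$ centred at $\varphi(0)$ with derivative $s\varphi'(0)$, $s>1$.
The argument therefore also shows that, in a taut convex tube, every extremal disc for the Kobayashi--Royden metric is a complex geodesic.
This is the infinitesimal Lempert theorem for these domains.

\section{Calculating a left inverse}\label{sect_example}

In the simplest tube with unbounded base, the functions $f_t$ from the proof of Lemma \ref{lem_flow} can be written down.

\begin{EX}
Let $D=\{z\in\CC:\RE z<1\}$ and $\varphi(\lambda)=-2\lambda/(1-\lambda)$.
Then $\mu=\LEBT-2\pi\delta_1$, where $\delta_1$ is the unit mass at $1$.
For $h(\lambda)=-(1-\lambda)^2$ we have $p(\zeta)=|1-\zeta|^2$, so $\nu_z=|1-\zeta|^2(\RE z-1)\,\DLEBT\leq0$.
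Since $h\varphi'\equiv2$, the substitution $\xi=\varphi(w)$ turns equation \eqref{eq_ode} below into $\dot\xi=2(z-\xi)$, $\xi(0)=0$.
Consequently $f_t(z)=\varphi^{-1}\bigl((1-e^{-2t})z\bigr)$, which tends to $\varphi^{-1}(z)$ as $t\to\infty$.
\end{EX}

\section{Appendix}\label{sect_appendix}

It remains to prove the lemma used in Proposition \ref{prop_sufficient}.
We rely on the following textbook facts on differential equations \cite[Chapter 1]{coddingtonlevinson}.
Let $V$ be holomorphic on $D\times\DD$.
For each $z\in D$ the problem $\dot w=V(z,w)$, $w(0)=0$, has a unique maximal solution in real time $t\geq0$.
It is defined for all $t\geq0$ unless it leaves every compact subset of $\DD$ in finite time.
The solution is smooth in $(t,z)$ and holomorphic in $z$.

\begin{LEM}\label{lem_flow}
Let $D\subset\CC^n$ be any domain, and let $\varphi:\DD\to D$ and $h:\DD\to\CC^n$ be holomorphic.
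Assume that $\kappa:=h(0)\bullet\varphi'(0)$ has positive real part, and that for each $z\in D$ there is $C_z\geq0$ with
\begin{equation}\label{eq_inward}
\RE\bigl[\bar\lambda h(\lambda)\bullet(z-\varphi(\lambda))\bigr]\leq C_z(1-|\lambda|^2),\quad\lambda\in\DD.
\end{equation}
Then $\varphi$ has a left inverse.
\end{LEM}

\begin{proof}
For $z\in D$ let $w(t)=f_t(z)$ be the maximal solution of
\begin{equation}\label{eq_ode}
\dot w=h(w)\bullet(z-\varphi(w)),\quad w(0)=0.
\end{equation}
By \eqref{eq_inward},
$$\frac{d}{dt}\log(1-|w|^2)=-\frac{2\RE(\bar w\dot w)}{1-|w|^2}\geq-2C_z,$$
so $1-|w(t)|^2\geq e^{-2C_zt}$.
Thus the solution exists for all $t\geq0$, and each $f_t$ is a holomorphic map $D\to\DD$.
For $z=\varphi(0)$ the solution is identically zero, so $f_t(\varphi(0))=0$.

Put $y(t):=(f_t\circ\varphi)'(0)$.
Substitute $z=\varphi(\lambda)$ in \eqref{eq_ode} and differentiate with respect to $\lambda$ at $\lambda=0$, where $w=0$ and the factor $z-\varphi(w)$ vanishes.
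We get
$$\dot y=h(0)\bullet\bigl(\varphi'(0)-y\,\varphi'(0)\bigr)=\kappa(1-y),\quad y(0)=0.$$
Hence $y(t)=1-e^{-\kappa t}\to1$ as $t\to\infty$.

By Montel's theorem, $f_{t_k}$ converges locally uniformly to a holomorphic function $f$ for some $t_k\to\infty$.
Since $f(\varphi(0))=0$, the maximum principle gives $f(D)\subset\DD$.
Since also $(f\circ\varphi)'(0)=1$, the Schwarz lemma gives $f\circ\varphi=\mathrm{id}_\DD$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aers}
D.~Aharonov, M.~Elin, S.~Reich, D.~Shoikhet, \emph{Parametric representations of semi-complete vector fields on the unit balls in $\CC^n$ and in Hilbert space}, Rend. Mat. Acc. Lincei (9) 10 (1999), 229--253.

\bibitem{berksonporta}
E.~Berkson, H.~Porta, \emph{Semigroups of analytic functions and composition operators}, Michigan Math. J. 25 (1978), 101--115.

\bibitem{coddingtonlevinson}
E.~A.~Coddington, N.~Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

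\bibitem{forstnerickalaj}
F.~Forstneri\v{c}, D.~Kalaj, \emph{On an extremal problem for harmonic maps conformal at a point}, arXiv:2605.09576.

\bibitem{jarnickipflug}
M.~Jarnicki, P.~Pflug, \emph{Invariant Distances and Metrics in Complex Analysis}, 2nd ed., de Gruyter, 2013.

\bibitem{koosis}
P.~Koosis, \emph{Introduction to $H_p$ Spaces}, 2nd ed., Cambridge University Press, 1998.

\bibitem{lempert}
L.~Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem{pflugzwonek}
P.~Pflug, W.~Zwonek, \emph{Regularity of complex geodesics and (non)-Gromov hyperbolicity of convex tube domains}, arXiv:1610.06010.

\bibitem{reichshoikhet}
S.~Reich, D.~Shoikhet, \emph{Nonlinear Semigroups, Fixed Points, and Geometry of Domains in Banach Spaces}, Imperial College Press, 2005.

\bibitem{rockafellar}
R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

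\bibitem{roydenwong}
H.~Royden, P.-M.~Wong, S.~G.~Krantz, \emph{The Carath\'eodory and Kobayashi/Royden metrics by way of dual extremal problems}, arXiv:1105.6109 (based on a 1983 preprint of Royden and Wong).

\bibitem{zajac}
S.~Zaj\k{a}c, \emph{Complex geodesics in convex tube domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 1337--1361; arXiv:1303.0014.

\bibitem{zajac2}
S.~Zaj\k{a}c, \emph{Complex geodesics in convex tube domains II}, arXiv:1406.0549.

\bibitem{zajaczapalowski}
S.~Zaj\k{a}c, P.~Zapa\l owski, \emph{Complex geodesics in convex domains and $\CC$-convexity of semitube domains}, arXiv:1709.05124.

\bibitem{zwonek}
W.~Zwonek, \emph{On left inverses in the Lempert theorem}, arXiv:2511.22301.

\end{thebibliography}

\end{document}
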